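\documentclass[prd,preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Conductivities of a solid of Fibonacci oscillators:\\ exact results and a transition to an insulator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the conductivities of Einstein and Debye solids of Fibonacci oscillators from the Green--Kubo formula, letting neighboring oscillators exchange quanta incoherently. The known rule that the deformed conductivities scale with the deformed specific heat is recovered as the low-temperature limit of the Einstein solid. We obtain its correction in closed form when one deformation parameter equals one. For $q=\max(q_1,q_2)<1$ we prove that highly excited oscillators act as insulating impurities, although the lattice is perfect. A chain conducts if and only if $T<T_c=\Theta_E/\ln(1/q)$. Its conductivity vanishes as $(T_c-T)^2$ for $q_1\neq q_2$ and as $T_c-T$ for $q_1=q_2$. In two or more dimensions the conductivity stays positive and decays exponentially in $T$, at a rate given exactly by $q$ and the site percolation threshold.
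\end{abstract}

\maketitle

\section{Introduction}

Heat crosses a solid because its vibrating atoms pass energy to their neighbors. Einstein described this process as a random walk of energy between oscillators \cite{ein}, and Cahill, Watson and Pohl extended the picture to a Debye spectrum to describe disordered crystals \cite{cwp}. For ordinary oscillators it gives the kinetic formula $\kappa=c_VD$, where $D=vl/3$ is a diffusion constant. Impurities obstruct the walk and lower the conductivity.

Deformed algebras have been proposed as an effective description of such imperfections \cite{mbc1,mbc2,hyb}. The Fibonacci oscillators \cite{arik,cj} have two parameters, $q_1$ and $q_2$. Marinho, Brito and Chesman \cite{mbc} applied them to the Einstein and Debye solids and arrived at
\be\label{old}
\frac{\kappa_{q_1,q_2}}{\kappa}=\frac{\sigma_{q_1,q_2}}{\sigma}=\frac{c_{V_{q_1,q_2}}}{c_V}.
\ee
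They concluded that the deformation acts as an impurity, and suggested that the two parameters have different roles. Equation (\ref{old}) assumes, however, that $D$ is not deformed. The parameters then enter only through one rescaled frequency. Later work has developed the equilibrium statistics of the Fibonacci Debye crystal \cite{aa}, but we know of no derivation of its conductivities from a dynamics.

Here we give such a derivation. We keep the equilibrium thermodynamics of Ref.~\cite{mbc} and let the Fibonacci operators generate the exchange of quanta. We compute the correction to Eq.~(\ref{old}) exactly for $q_1=1$, the case tabulated in Ref.~\cite{mbc}. We also determine, for all parameters, temperatures and dimensions, whether the conductivity is zero, finite or infinite. The main results are Eqs.~(\ref{chain}) and (\ref{perc}), which give the impurity interpretation a precise form.

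We use the variational form of the Green--Kubo formula, due to Varadhan and Spohn \cite{spohn,akm}. Our exact solution is an application of the standard gradient condition \cite{spohn,coc}. The other cases do not satisfy this condition and require new estimates. They draw on path arguments for constrained lattice gases \cite{tb,sha} and on the critical path idea of Ambegaokar, Halperin and Langer \cite{ahl}. The competition between diffusion and the lifetime of an obstacle is familiar from a single walker in a prescribed fluctuating medium \cite{pss,bp}. In our solid no hop is forbidden, and the obstacles are made of the same quanta that carry the current.

Section \ref{alg} collects what we need from the algebra. Section \ref{app} treats the Einstein solid (\ref{ein}) and the Debye solid (\ref{deb}), and Sec.~\ref{con} contains our conclusions.

\section{The Fibonacci algebra}
\label{alg}

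For $q_1,q_2>0$ the oscillator obeys $cc^\dagger-q_1^2c^\dagger c=q_2^{2N}$ and $[N,c^\dagger]=c^\dagger$. On number states \cite{arik},
\be
c|n\rangle=\sqrt{[n]}\,|n-1\rangle,\qquad
c^\dagger|n\rangle=\sqrt{[n+1]}\,|n+1\rangle,\qquad
[n]=\frac{q_2^{2n}-q_1^{2n}}{q_2^2-q_1^2}.
\ee
We write
\be
q=\max(q_1,q_2),\qquad a=q^2,\qquad h_n=[n+1]=\sum_{j=0}^nq_1^{2j}q_2^{2(n-j)},
\ee
where the last form also covers $q_1=q_2$. Comparing monomials gives
\be\label{h}
a^n\le h_n\le(n+1)a^n,\qquad h_{k+l}\le h_kh_l,\qquad ah_n\le h_{n+1}\le2ah_n.
\ee
For $q<1$ it follows that $h_n$ is bounded, and that $h_n\le Ch_m$ whenever $m\le n$. The generating function is
\be\label{gen}
\sum_{n\ge0}z^nh_n=\frac1{(1-q_1^2z)(1-q_2^2z)}\qquad(az<1),
\ee
and the series diverges for $az\ge1$.

\section{Transport by Fibonacci oscillators}
\label{app}

\subsection{Conductivities of the deformed Einstein solid}
\label{ein}

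We place one oscillator at each site of a periodic cubic lattice with $L^d$ sites, spacing $\lambda$ and volume $V$. Operators at different sites commute. The thermodynamics of Ref.~\cite{mbc} is computed from equally spaced levels,
\be\label{ham}
{\cal H}=\hbar\omega\sum_xN_x+\mbox{const},\qquad
\omega=\frac{2\ln(q_2/q_1)}{q_2^2-q_1^2}\,\omega_E,
\ee
and we take this as the definition of the solid. These levels are not the eigenvalues of $\frac12\hbar\omega_E\{c,c^\dagger\}$. For a deformed oscillator with $q\le1$ those eigenvalues are bounded and admit no Gibbs state. Nothing below depends on the particular value of $\omega$.

Let $\Theta_E=\hbar\omega/k_B$, $\alpha=\Theta_E/T$ and $z=e^{-\alpha}$. In the Gibbs state $\mu$ the occupations $\eta_x$ are independent, with probabilities $(1-z)z^n$. We denote its averages by $\av{\cdot}$. The specific heat per volume is $c_{V_{q_1,q_2}}=k_B\lambda^{-d}\alpha^2z/(1-z)^2$.

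The exchange of quanta is described by the Lindblad operators $\sqrt\Gamma\,c_y^\dagger c_x$, one for each ordered pair of neighbors. This is the dynamics produced by a hopping amplitude that fluctuates as white noise \cite{hs}; see Ref.~\cite{garbe} for incoherent hopping of ordinary bosons. On diagonal states it moves a quantum from $x$ to $y$ at the rate
\be\label{rate}
\Gamma\,[\eta_x]\,[\eta_y+1].
\ee
It conserves the energy. An isolated quantum has the diffusion constant $D=\Gamma\lambda^2$ for all $q_1,q_2$.

Orient each bond $b=(x,y)$ along the positive axes, and let $\delta_x$ denote one quantum at $x$. A hop across $b$ joins two configurations $\eta+\delta_x$ and $\eta+\delta_y$. Its rate in either direction is $\Gamma w_b$, where $w_b=h_{\eta_x}h_{\eta_y}$. Put $\xi_b=1$ for bonds along the first axis and $\xi_b=0$ otherwise. For a function $F$ of the configuration define
\be
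\psi_b(\eta)=\xi_b+F(\eta+\delta_y)-F(\eta+\delta_x),\qquad
{\cal E}(F)=\sum_b\av{w_b\psi_b^2}.
\ee

Let $X_t$ be the net number of hops along the first axis up to time $t$. The Green--Kubo conductivity is
\be\label{gk}
\kappa_{q_1,q_2}=\frac{(\hbar\omega\lambda)^2}{k_BT^2V}
\Big\langle\lim_{t\to\infty}\frac{{\rm Var}\,X_t}{2t}\Big\rangle,
\ee
where the limit is taken in each sector of fixed total number of quanta. A sector is a finite irreducible Markov chain with symmetric rates. The Euler--Lagrange equation of $\cal E$ states that $X_t+F(\eta(t))$ has no drift, so its variance grows at the mean rate of squared jumps. Since $\mu(\eta+\delta_x)=z\mu(\eta)$, the average in Eq.~(\ref{gk}) equals $\Gamma z\inf_F{\cal E}$. Therefore
\be\label{var}
\kappa_{q_1,q_2}=c_{V_{q_1,q_2}}D\,\Phi_L,\qquad
\Phi_L=\frac{(1-z)^2}{L^d}\inf_F{\cal E}(F).
\ee
If the quanta carry a charge $e$, the same current gives $\sigma_{q_1,q_2}=(e/\hbar\omega)^2T\kappa_{q_1,q_2}$, with $\kappa$ measured at zero electrochemical field. Both conductivities thus contain the factor $\Phi_L$, and Eq.~(\ref{old}) is the approximation $\Phi_L=1$.

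We write $\Phi$ for either $\liminf_{L\to\infty}\Phi_L$ or $\limsup_{L\to\infty}\Phi_L$. Every statement about $\Phi$ holds for both.

\subsubsection{General bounds and the exact solution}

Let $u(k,l)$ vanish when an argument is $-1$, and suppose that for some function $f$
\be\label{grad}
u(k-1,l)-u(k,l-1)=f(k)-f(l).
\ee
With $u_b=u(\eta_x,\eta_y)$, a shift of the summation variables gives
\be\label{parts}
z\av{u_b(\psi_b-\xi_b)}=\av{F\,(f(\eta_y)-f(\eta_x))}.
\ee
This holds sector by sector, and the right side sums to zero along the first axis.

The choice $u=1$ satisfies Eq.~(\ref{grad}) with $f(k)={\bf 1}_{k\ge1}$. Hence $\sum_b\xi_b\av{\psi_b}=L^d$, and the Cauchy--Schwarz inequality gives ${\cal E}\ge L^d/\av{1/w_b}$. Taking $F=0$ for an upper bound, we find
\be\label{bounds}
\Big(\sum_{n\ge0}\frac{z^n}{h_n}\Big)^{-2}\le\Phi_L\le(1-z)^4\Big(\sum_{n\ge0}z^nh_n\Big)^2.
\ee
Both sides tend to one as $T\to0$, so Eq.~(\ref{old}) is correct in that limit.

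For $q_1=1$ we have $[n+1]=1+q_2^2[n]$, whence $[k][l+1]-[k+1][l]=[k]-[l]$. Thus $u=w$ satisfies Eq.~(\ref{grad}). The term of $\cal E$ linear in $F$ then vanishes, and $F=0$ is a minimizer. In every dimension,
\be\label{exact}
\Phi_L=\left(\frac{e^{\alpha}-1}{e^{\alpha}-q_2^2}\right)^2\qquad(q_1=1,\ q_2^2<e^\alpha),
\ee
while $\Phi_L=\infty$ for $q_2^2\ge e^\alpha$. At $q_2=1$ we recover $\kappa=c_VD$.

For any pair with $q>1$ we have $h_n\ge a^n\ge(1-1/a)\sum_{j=0}^na^j$, and the last sum is the $h_n$ of the pair $(1,q)$. Since $\cal E$ increases with the rates, the exact solution and Eq.~(\ref{bounds}) show that
\be\label{super}
0<\Phi<\infty\quad\mbox{for}\quad T<\frac{\Theta_E}{2\ln q},\qquad
\Phi=\infty\quad\mbox{otherwise}\qquad(q>1).
\ee
For a deformed oscillator with $q\le1$, Eqs.~(\ref{gen}) and (\ref{bounds}) give $\Phi<1$. The deformation therefore hinders diffusion at all temperatures exactly when $q\le1$.

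\subsubsection{The transition in a chain}

We now take $q<1$ and $d=1$. A site with $n$ quanta blocks the current for a time of order $1/h_n$, which suggests that it screens a length $h_n^{-1/2}$. We shall prove that
\be\label{chain}
\frac1{CI^2}\le\Phi\le\frac C{I^2},\qquad I=\sum_{n\ge0}\frac{z^n}{\sqrt{[n+1]}},
\ee
with $\Phi=0$ when $I=\infty$. Here and in the derivation, $C$ denotes positive constants that may change from line to line. They depend on $q_1,q_2$, do not depend on $L$, and are uniform for $z$ in compact subsets of $(0,1)$.

If $q_1\ne q_2$, then $h_n$ is comparable to $q^{2n}$, so $I$ is comparable to $(1-z/q)^{-1}$ for $z<q$. If $q_1=q_2$, then $h_n=(n+1)q^{2n}$ and $I$ is comparable to $(1-z/q)^{-1/2}$. In both cases $I=\infty$ for $z\ge q$. Equation (\ref{chain}) thus says that the chain conducts exactly below
\be\label{tc}
T_c=\frac{\Theta_E}{\ln(1/q)},\qquad\mbox{with}\qquad
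\kappa_{q_1,q_2}\asymp
\begin{cases}(T_c-T)^2,&q_1\ne q_2,\\ T_c-T,&q_1=q_2,\end{cases}
\ee
as $T\uparrow T_c$. The symbol $\asymp$ means that the ratio stays between two positive constants.

For comparison, the lower bound in Eq.~(\ref{bounds}) is the conductivity of a chain whose conductances $w_b$ are frozen. It vanishes at $z=q^2$, that is, at $T_c/2$. The finite lifetime of the obstacles doubles the transition temperature.

\subsubsection{Upper bound for the chain}

Let $I_n=\sum_{j\le n}z^jh_j^{-1/2}$ and fix an integer $M$. To a site with $n$ quanta we assign the length
\be
\ell_n=\left\lceil\frac6{q(1-z)h_n^{1/2}I_n}\right\rceil\quad(n\le M),\qquad\ell_n=1\quad(n>M).
\ee
Since $I_n\le Ch_n^{-1/2}$, we have $\ell_n\le Ch_n^{-1/2}/I_n$ for $n\le M$. With $J=\max_n\ell_n$, $L>2J+3$ and $\bar n=\av{\eta_0}$, our trial function is
\be
F=\sum_xv_x(\eta_x-\bar n),\qquad v_x=\max_{1\le j\le J}(\ell_{\eta_{x-j}}-j)\ge0.
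\ee
Note that $v_{x+1}=\max(v_x,\ell_{\eta_x})-1$.

Consider the bond $(0,1)$ with $\eta_0=k$ and $\eta_1=l$. Let $v'$ and $v''$ refer to $\eta+\delta_0$ and $\eta+\delta_1$. They share the value $v_0$, and the recursion gives
\be\label{psi}
\psi=(\ell_k-v_0)_++(v_1''-v_1')(l-\bar n)+\sum_{x=2}^{J+1}(v_x''-v_x')(\eta_x-\bar n).
\ee
Here $|v_1''-v_1'|\le(\ell_k-v_0)_++(\ell_{k+1}-v_0)_+$. Let $\ell_*$ be the largest of $\ell_k,\ell_{k+1},\ell_l,\ell_{l+1}$. The difference $v_x''-v_x'$ has modulus at most $\ell_*$, and it vanishes unless $x\le\ell_*$ and $v_0\le\ell_*$. It depends only on sites to the left of $x$, so the terms of the last sum are orthogonal. Putting $P_n=\ell_n^3\,\mu(v_0\le\ell_n)$, we obtain the conditional average
\be
\av{\psi^2\,|\,k,l}\le C\left\{(1+l^2)(P_k+P_{k+1})+P_l+P_{l+1}\right\}.
\ee
We multiply by $z^{k+l}h_kh_l$, sum, and use $z^nh_n\le Cz^{n+1}h_{n+1}$. This yields
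\be\label{up}
\Phi_L\le C\sum_nz^nh_nP_n.
\ee

By independence,
\be
\mu(v_0\le\ell_n)=\prod_{j\ge1}\mu(\ell_{\eta_0}\le\ell_n+j)
\le\exp\left\{1-\av{(\ell_{\eta_0}-\ell_n)_+}\right\}.
\ee
Equation (\ref{h}) gives $I_j\le(2/q)I_{j-1}$, and we also have $z^n\ell_n\le C$. Hence, for $n\le M$,
\be
\av{(\ell_{\eta_0}-\ell_n)_+}\ge\frac6q\sum_{j=n+1}^M\frac{I_j-I_{j-1}}{I_j}-z^{n+1}\ell_n
\ge3\ln\frac{I_M}{I_n}-C.
\ee
It follows that $P_n\le Ch_n^{-3/2}I_M^{-3}$ for $n\le M$. For $n>M$ we have $P_n\le\mu(v_0\le\ell_0)\le CI_M^{-3}$. Equation (\ref{up}) becomes $\Phi_L\le CI_M^{-2}$, with $C$ independent of $M$. Letting $L\to\infty$ and then $M\to\infty$ proves the upper bound in Eq.~(\ref{chain}).

\subsubsection{Lower bound for the chain}

Let $z<q$ and $L\ge30$. We cut the ring into consecutive blocks $B$ of six or seven sites. The plan is to send a quantum around the ring, flattening each block before it arrives and restoring the block afterwards. Since $w_b$ is bounded, it suffices to treat functions $F$ that vanish outside finitely many sectors.

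\emph{Paths inside a block.} We call $\sum1/w_b$ the resistance of a path of hops. A configuration of $s$ quanta on $B$ is called flat if no site holds more than $s/6+1$. Any configuration with $s$ quanta and largest entry $M$ can be joined inside $B$ to any flat one with $s$ quanta, by a path of resistance at most
\be\label{res}
C\left\{(s+1)a^{-5s/6}+1/h_M\right\}.
\ee

To see this, note that a hop on a bond whose two sites hold $t$ quanta in all has $1/w_b\le a^{-t}$. Suppose first that $M>2s/3$ is attained at $x$. After a reflection we may assume $x+2\in B$. Empty $x+1$ into $x+2$. Then carry quanta one by one from $x$ to $x+2$, until $x$ holds $\lfloor2s/3\rfloor$. By Eq.~(\ref{h}), the hops out of $x$ cost
\be
\sum_{j\le M}\frac1{h_{j-1}}\le\frac1{h_M}\sum_{j\le M}h_{M-j+1}\le\frac C{h_M}.
\ee
The other hops have $t\le s/3+1$.

We may now assume that all entries are at most $2s/3+1$. Repeatedly choose a closest pair of sites, one above and one below its target value, and carry a quantum from the first to the second. The sites between them are at their targets, so each hop has $t\le5s/6+3$. The whole path has at most $Cs$ hops, which proves Eq.~(\ref{res}).

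\emph{Separating carriers from obstacles.} Write $\eta_x=2m_x+\epsilon_x$ with $\epsilon_x\in\{0,1\}$. Under $\mu$ all these variables are independent, and $\av{\epsilon_x}=\gamma=z/(1+z)$. A configuration $m$ on $B$ with total $|m|=S$ has a probability $\mu_B(m)\le z^{2S}$ that depends only on $S$. There are at most $(S+1)^6$ such configurations. For each $S$ fix a flat one, denoted $m^\flat$, and define
\be
R_m=(S+1)a^{-5S/3}+1/h_{2\max m}.
\ee
We apply Eq.~(\ref{res}) twice and erase loops. For every $\epsilon$, this joins $2m+\epsilon$ to $2m^\flat+\epsilon$ by a self-avoiding path of resistance at most $CR_m$.

At most $7(j+1)^6$ configurations have $\max m=S-j$, and $h_{2S-2j}^{-1}\le h_{2j}/h_{2S}$. Using also $h_{2S}\le(2S+1)a^{2S}$ for the first term of $R_m$, we find
\be\label{quarter}
\sum_{|m|=S}R_m^{1/4}\le Ch_{2S}^{-1/4}.
\ee

\emph{Flattening the blocks.} Set
\be
\Lambda_m=1+\frac{R_m^{1/2}}I,\qquad
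t_{B,m}(x)=\left(1-\frac{{\rm dist}(\{x,x+1\},B)}{\Lambda_m}\right)_+.
\ee
For each bond $(x,x+1)$ we replace the configuration $m$ of each block $B$ by $m^\flat$, independently and with probability $t_{B,m}(x)$. The resulting law is $\nu_x=\bigotimes_B\nu_{B,x}$, where
\be\label{nu}
\nu_{B,x}=\mu_B+\sum_m\mu_B(m)\,t_{B,m}(x)\,({\bf 1}_{m^\flat}-{\bf 1}_m).
\ee
Under $\nu_x$ the blocks that touch the bond are flat.

The density of $\nu_{B,x}$ with respect to $\mu_B$ has second moment $1+\chi_{B,x}$, with
\be
\chi_{B,x}\le2\sum_Sz^{2S}\Big(\sum_{|m|=S}t_{B,m}(x)\Big)^2.
\ee
For given $m$ and $x$, at most $C\Lambda_m$ blocks have $t_{B,m}(x)\ne0$. We use Minkowski's inequality, separately for the two block sizes, and then Eq.~(\ref{quarter}):
\be\label{chi}
\sum_B\chi_{B,x}\le C\sum_Sz^{2S}\Big(\sum_{|m|=S}\Lambda_m^{1/2}\Big)^2
\le C\sum_Sz^{2S}\Big\{(S+1)^{12}+\frac{h_{2S}^{-1/2}}I\Big\}\le C.
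\ee
Consequently, any product over distinct blocks of factors $\nu_{B,x}$ or $\nu_{B,x-1}$ has a density with second moment at most $C$.

\emph{Going around the ring.} Let $E_\nu$ be the average in which $m$ has law $\nu$ and $\epsilon$ has its Gibbs law. Define
\be
\hat\epsilon_x=\frac{\epsilon_x-\gamma}{\gamma(1-\gamma)},\qquad A_x(\nu)=E_\nu(\hat\epsilon_xF).
\ee
The values $(0,1)$ and $(1,0)$ of $(\epsilon_x,\epsilon_{x+1})$ both have probability $\gamma(1-\gamma)$. Therefore
\be
1+A_{x+1}(\nu)-A_x(\nu)=E_\nu(\psi_{(x,x+1)}\,|\,\epsilon_x=\epsilon_{x+1}=0).
\ee
Taking $\nu=\nu_x$ and summing over the ring gives $L=W_1+W_2$, where
\be
W_1=\sum_xE_{\nu_x}(\psi_{(x,x+1)}\,|\,\epsilon_x=\epsilon_{x+1}=0),\qquad
W_2=\sum_x\{A_x(\nu_x)-A_x(\nu_{x-1})\}.
\ee

Let $g_x$ be the density of $\nu_x$ and let $b=(x,x+1)$. The corresponding term of $W_1$ is at most $C\av{g_x^2/w_b}^{1/2}\av{w_b\psi_b^2}^{1/2}$. The first average factorizes over blocks. A block touching $b$ is flat and contributes at most
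\be
C\sum_S(S+1)^{12}z^{2S}a^{-2S/3}\le C,
\ee
because $z^2\le a$. The other blocks together contribute at most $C$, by Eq.~(\ref{chi}). Hence
\be\label{w1}
|W_1|\le C(L{\cal E})^{1/2}.
\ee

In $W_2$ we change $\nu_{x-1}$ into $\nu_x$ one block at a time. Let $g_{B,x}$ be the density of the other blocks when $B$ is changed. Equation (\ref{nu}) gives
\be
W_2=\sum_{B,m}\mu_B(m)\av{Y_{B,m}\Psi_{B,m}},\qquad
Y_{B,m}=\sum_x\{t_{B,m}(x)-t_{B,m}(x-1)\}\,\hat\epsilon_x\,g_{B,x}.
\ee
Here $\Psi_{B,m}$ is the change of $F$ when $m$ is replaced by $m^\flat$ on $B$. The average runs over all of $\epsilon$ and over the variables $m_y$ outside $B$.

The $\hat\epsilon_x$ are orthogonal and independent of the densities. The function $t_{B,m}$ has steps at most $1/\Lambda_m$ and total variation at most $2$. Thus
\be\label{y}
\av{Y_{B,m}^2}\le C/\Lambda_m\le CIR_m^{-1/2}.
\ee

Since $\av{Y_{B,m}}=0$, we may add to $\Psi_{B,m}$ the constant displacement $2\sum_{y\in B}y(m_y^\flat-m_y)$. It then equals the signed sum of the $\psi_b$ along the path from $2m+\epsilon$ to $2m^\flat+\epsilon$. Its square is at most $CR_m$ times the sum of $w_b\psi_b^2$ along that path. The Gibbs weight is constant on the path, and $\epsilon$ takes at most $2^7$ values on $B$. Therefore
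\be\label{Psi}
\mu_B(m)\av{\Psi_{B,m}^2}\le CR_m\,{\cal E}_{B,S}.
\ee
Here ${\cal E}_{B,S}$ is the part of $\cal E$ due to hops inside $B$ while $B$ holds between $2S$ and $2S+7$ quanta. In particular $\sum_{B,S}{\cal E}_{B,S}\le4{\cal E}$.

Combining Eqs.~(\ref{y}), (\ref{Psi}) and (\ref{quarter}), we obtain
\be
|W_2|\le CI^{1/2}\sum_{B,S}z^Sh_{2S}^{-1/4}{\cal E}_{B,S}^{1/2}\le CI(L{\cal E})^{1/2}.
\ee
Together with Eq.~(\ref{w1}) and $I\ge1$, this gives $L\le CI(L{\cal E})^{1/2}$ for every $F$. Hence $\Phi_L\ge1/(CI^2)$, which completes the proof of Eq.~(\ref{chain}).

\subsubsection{Two and more dimensions}

For $q<1$ and $d\ge2$ the current can pass around the obstacles. Let $p_c$ be the threshold of site percolation on $\mathbb Z^d$. We shall show that $\Phi>0$ at all temperatures and that
\be\label{perc}
\lim_{T\to\infty}\frac{\Theta_E}T\ln\Phi=-2\ln\frac1q\;\ln\frac1{1-p_c}.
\ee
In this part the constants do not depend on $z$ or on the integer $n$ introduced below.

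We use two standard facts about site percolation with open probability $p$ \cite{grim}. For $p<p_c$ the radius of a cluster has an exponential tail. For $p>p_c$ let $Q_r=[-r,r]^d$. Except with a probability that decays faster than every power of $r$, the infinite cluster meets $Q_r$, and any two sites of $Q_r$ in clusters of diameter at least $r/10$ are connected inside $Q_{2r}$. The second fact is stated in this form in Ref.~\cite{drs}, as condition S1 and its consequences.

\emph{Lower bound.} Fix $n\ge1$. Call $x$ open if $\eta_x\le n$, and regard the other sites as insulating impurities, so that $p=1-z^{n+1}$. A bond is open if both its sites are. The conductivity of this diluted lattice is
\be
G_L(p)=L^{-d}\Big\langle\min_\phi\sum_{b\ {\rm open}}(\xi_b+\phi_y-\phi_x)^2\Big\rangle,
\ee
which increases with $p$. The minimizing current $i_b=\xi_b+\phi_y-\phi_x$, set to zero on the other bonds, has no divergence. It satisfies $\sum_b\av{i_b\xi_b}=\sum_b\av{i_b^2}=L^dG_L$.

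Take $u(k,l)={\bf 1}_{k+l<n}$ for $k,l\ge0$. A hop with $u_b=1$ does not change the set of open sites. Moreover Eq.~(\ref{grad}) holds for $k,l\le n$, with $f(k)={\bf 1}_{k\ge1}$. So Eq.~(\ref{parts}) remains true with $i_b$ inserted on both sides, and its right side then sums to zero over all bonds. We get
\be
\sum_b\av{i_bu_b\psi_b}=\bar u\,L^dG_L,
\ee
where $\bar u\ge(1-z)^2$ is the mean of $u_b$ on an open bond. Since $w_b\ge a^n$ when $u_b=1$, the Cauchy--Schwarz inequality gives
\be\label{dil}
\Phi_L\ge(1-z)^4\,a^n\,G_L(1-z^{n+1}).
\ee

The positivity of $G_L$ above $p_c$ is classical, and we include the argument for the periodic lattice. Let $M=\lfloor L/8\rfloor$ and let $e_1$ be the first unit vector. For each $x$ choose a nearest site $x^*$, in the maximum norm, from which an open path reaches distance $M$. Let $r_x$ be the least $r$ such that $x^*$ and $(x+e_1)^*$ lie in $x+Q_r$ and are connected inside $x+Q_{2r}$. For $r\le M$ this event involves only $x+Q_{2M}$. By the second fact, the probability that $r_x>r$ decays faster than every power of $r$, uniformly for $r\le M$.

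If all $r_x\le M$, an event whose probability tends to one, send a unit current along each of these connections. Otherwise send none. The total current $j$ has no divergence, and $\sum_bj_b\xi_b=L^d$ on that event. Also $|j_b|$ is at most the number of $x$ with ${\rm dist}(x,b)\le2r_x\le2M$, so $\av{j_b^2}\le C$. Since $\sum_bj_b\xi_b=\sum_bj_bi_b$, the Cauchy--Schwarz inequality gives $\liminf_LG_L(p)>0$ for $p>p_c$. Taking $n$ large in Eq.~(\ref{dil}) now shows that $\Phi>0$.

\emph{Upper bound.} Suppose instead that $1-z^{n+1}\le p_0<p_c$. An open cluster with fewer than $L$ sites cannot wind around the lattice. On such a cluster let $v_x$ be the first coordinate of its center of mass relative to $x$. Put $v_x=0$ elsewhere and take $F=\sum_xv_x\eta_x$.

For $b=(x,y)$ let $K$ be the size of the cluster of $x$ and $y$ when both are declared open. By the first fact, $\av{K^4}\le C(p_0)$ uniformly in $L$. If $\eta_x,\eta_y<n$, the hop changes no cluster. Then $\psi_b=0$ when $K<L$, and $\psi_b=\xi_b$ on the event $K\ge L$, whose probability tends to zero. If $\max(\eta_x,\eta_y)\ge n$, then $w_b\le C(n+1)a^n$ and $|\psi_b|\le1+2nK^2$. Therefore
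\be\label{sub}
\Phi\le C(p_0)(n+1)^3a^n.
\ee

Finally, choose $n+1=\lfloor-\alpha^{-1}\ln(1-p_0)\rfloor$ in Eq.~(\ref{sub}), and $n=\lceil-\alpha^{-1}\ln(1-p_1)\rceil$ with $p_c<p_1<1$ in Eq.~(\ref{dil}). The prefactors of $a^n$ are powers of $\alpha$ up to constants. Letting $\alpha\to0$ and then $p_0,p_1\to p_c$ proves Eq.~(\ref{perc}).

For the simple cubic lattice $p_c\approx0.3116$, so to leading exponential order $\Phi$ behaves as $q^{0.747\,T/\Theta_E}$. Table \ref{tab} collects the regimes.

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|l|}
\hline
Parameters & Dimension & Correction factor $\Phi$\\
\hline
$q>1$ & any & finite exactly for $T<\Theta_E/(2\ln q)$\\
$q_1=1$, $q_2\le1$ & any & $(e^\alpha-1)^2/(e^\alpha-q_2^2)^2$\\
$q<1$, $q_1\ne q_2$ & $1$ & $\asymp(T_c-T)^2$ just below $T_c$, zero for $T\ge T_c$\\
$q_1=q_2<1$ & $1$ & $\asymp T_c-T$ just below $T_c$, zero for $T\ge T_c$\\
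$q<1$ & $\ge2$ & positive, and $(1-p_c)^{(2+o(1))T/T_c}$ as $T\to\infty$\\
\hline
\end{tabular}
\caption{Correction to Eq.~(\ref{old}) for the Einstein solid, with $T_c=\Theta_E/\ln(1/q)$. The results are symmetric in $q_1$ and $q_2$. In all cases $\Phi\to1$ as $T\to0$.}
\label{tab}
\end{table}

\subsection{Conductivities of the deformed Debye solid}
\label{deb}

We now let the modes of each frequency exchange quanta among themselves, and weight them with the Debye density. As in the kinetic formula of Ref.~\cite{mbc}, $D$ is the same for all modes. Let $\Theta_D$ be the Debye temperature, rescaled as in Eq.~(\ref{ham}), and let $\alpha_0=\Theta_D/T$. In three dimensions,
\be\label{debye}
\kappa_{q_1,q_2}=\frac{9k_BD}{\lambda^3\alpha_0^3}\int_0^{\alpha_0}\frac{\alpha^4e^\alpha}{(e^\alpha-1)^2}\,\Phi_L(\alpha)\,d\alpha.
\ee
Setting $\Phi_L=1$ gives $c_{V_{q_1,q_2}}D$, the result of Ref.~\cite{mbc}.

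For $q_1=1$ and $q_2<1$, Eq.~(\ref{exact}) gives the conductivity at every temperature:
\be\label{debex}
\kappa_{1,q_2}=\frac{9k_BD}{\lambda^3\alpha_0^3}\int_0^{\alpha_0}\frac{\alpha^4e^\alpha}{(e^\alpha-q_2^2)^2}\,d\alpha.
\ee
Expanding in powers of $e^{-\alpha}$ shows that the integral tends to $24\,{\rm Li}_4(q_2^2)/q_2^2$ as $\alpha_0\to\infty$. For small $\alpha_0$ it behaves as $\alpha_0^5/\{5(1-q_2^2)^2\}$. Thus
\be
\frac{\kappa_{1,q_2}}{c_{V_{1,q_2}}D}\simeq\frac{90\,{\rm Li}_4(q_2^2)}{\pi^4q_2^2}\quad(T\to0),\qquad
\frac{\kappa_{1,q_2}}{c_{V_{1,q_2}}D}\simeq\frac{3\,\Theta_D^2}{5(1-q_2^2)^2T^2}\quad(T\to\infty).
\ee
The $T^3$ law survives, and its coefficient lies less than $8\%$ below the prediction of Eq.~(\ref{old}). At high temperature the conductivity falls as $T^{-2}$, whereas Eq.~(\ref{old}) makes it saturate. In particular it passes through a maximum.

For $q<1$, Eq.~(\ref{perc}) holds for $\kappa_{q_1,q_2}/(c_{V_{q_1,q_2}}D)$ with $\Theta_D$ in place of $\Theta_E$. Indeed $0\le\Phi_L\le1$, so Fatou's lemma bounds both limits in $L$ by the corresponding integrals of $\Phi$. Let $-A$ be the right side of Eq.~(\ref{perc}) and fix a small $\delta>0$. For small $\alpha_0$, $\Phi(\alpha)$ lies between $e^{-(A+\delta)/\alpha}$ and $e^{-(A-\delta)/\alpha}$ on the whole range of integration. The interval $[(1-\delta)\alpha_0,\alpha_0]$ carries a fraction of the weight that stays bounded away from zero. The claim follows on letting $\alpha_0\to0$ and then $\delta\to0$.

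In a Debye chain with $q<1$, Eq.~(\ref{chain}) shows that a mode conducts exactly when $\hbar\omega>k_BT\ln(1/q)$. This edge moves up through the spectrum on heating, and the chain insulates for $T\ge\Theta_D/\ln(1/q)$. For $q>1$, Eq.~(\ref{super}) makes the contribution of the lowest frequencies infinite at every temperature. With the rates (\ref{rate}), a finite Debye conductivity therefore requires $q\le1$.

\section{Conclusions}
\label{con}

We have replaced the assumed relation (\ref{old}) by a Green--Kubo calculation in a solid with the same equilibrium properties. That relation is accurate at low temperature for the Einstein solid, and for the Debye solid with $q_1=1$ and $q_2<1$. At high temperature it fails for every nontrivial deformation.

The calculation supports the impurity interpretation of Ref.~\cite{mbc} and identifies its mechanism. For $q<1$ the impurities are the highly excited oscillators, and their concentration is set by the temperature. They make a chain insulating at $T_c$, and they control the bulk conductivity through the percolation threshold. The two parameters also acquire distinct roles. The larger one alone fixes the regime, the ratio $T_c/\Theta_E$ and the rate in Eq.~(\ref{perc}). The smaller one changes the size of the conductivity, and it changes the critical exponent when the two coincide.

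These statements concern the incoherent dynamics (\ref{rate}), and the electrical ones require charged quanta. We have not treated coherent phonon propagation or compared the results with measurements. For $q<1$ the amplitudes in Eq.~(\ref{tc}) and the existence of the limit of $\Phi_L$ in the conducting phase remain open.

\end{document}
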